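\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{R}/\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[The primary decomposition for Gowers norms]{Polynomial bounds in the primary decomposition for Gowers norms, and an inverse theorem beyond bounded torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Candela, Gonz\'alez-S\'anchez and Szegedy used nilspaces to reduce the inverse problem for Gowers norms on $m$-torsion abelian groups to the case of $p$-groups, without bounds. We carry out this reduction with polynomial bounds, and allow one of the factors to have arbitrary torsion. The exponent is polylogarithmic in $m$, and we show that it must be at least logarithmic. The proof is elementary, which answers a question of these authors. We also determine exactly for which families of products $A\times B$ a large Gowers norm forces a large cut norm. Next, we extend the inverse theorem with polynomials of optimal degree to all groups $A\times B$ with $A$ of torsion $m$ and $B$ an arbitrary finite abelian group: one phase polynomial of degree $k$ reduces the inverse problem for the $U^{k+1}$-norm from $A\times B$ to $B$. Finally, if an increase in degree is allowed, we reduce the bounded-torsion inverse theorem to vector spaces over prime fields, again with only a polynomial loss.
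\end{abstract}
\maketitle

\section{Introduction}

An inverse theorem for the Gowers norm $U^{k+1}$ describes the bounded functions for which this norm is not small. The form of the description depends on the ambient group. This paper concerns the contribution of the bounded-torsion part of that group. An abelian group $Z$ is \emph{$m$-torsion} if $mZ=0$. A map $P$ between abelian groups is \emph{polynomial of degree at most $k$} if it is annihilated by any $k+1$ of the operators $\partial_hP(x)=P(x+h)-P(x)$. We write $e(t)=e^{2\pi i t}$. Throughout, $k\geq2$, groups are finite and abelian, and
\[
\ell:=\log_2(4m).
\]

Tao and Ziegler \cite{TZ} completed the inverse theorem on $\F_p^n$. Jamneshan, Shalom and Tao \cite[Theorem 1.12]{JST1} proved one on $m$-torsion groups, with polynomials of degree bounded in terms of $k$ and $m$. Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGSS} obtained the optimal degree $k$ when $k=2$ or $m$ is squarefree, and in general with projected phase polynomials. The optimal degree is now known in all cases.

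\begin{theorem}[Jamneshan--Shalom--Tao \cite{JST2}]\label{thm:JST}
For all $k,m$ and $\delta>0$ there is $\varepsilon_{k,m}(\delta)>0$ with the following property. If $Z$ is $m$-torsion and $f:Z\to\C$ is $1$-bounded with $\|f\|_{U^{k+1}}\geq\delta$, then $|\E_z f(z)e(-P(z))|\geq\varepsilon_{k,m}(\delta)$ for some polynomial $P:Z\to\T$ of degree at most $k$.
\end{theorem}

The proof gives no bound on $\varepsilon_{k,m}$. Neither does the recent inverse theorem with nilsequences on arbitrary finite abelian groups \cite{CGSS2}. On $\F_p^n$, Mili\'cevi\'c \cite{Mil} has quasipolynomial bounds when $p>k$, and Green and Peluse \cite{GP} have polynomial bounds when $k=3$. See \cite{Mil4} for the $U^4$-norm on other groups.

The structural result at the centre of \cite{CGSS} is a primary decomposition of finite nilspaces, which has an ergodic counterpart in \cite[Theorem 2.3]{JST1}. It yields an inverse theorem in which $f$ correlates with a product of structured functions, one on each Sylow subgroup \cite[Theorem 1.5]{CGSS}. This theorem has no bounds, and it requires every factor to have bounded torsion. Our first main result improves it in both respects. We express structure through the following standard class.

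\begin{defn}\label{def:dual}
Given functions $g=(g_\omega)$ on $Z$, indexed by $\omega\in\{0,1\}^{k+1}\setminus\{0\}$, put
\[
\D(g)(z):=\E_{h\in Z^{k+1}}\prod_{\omega\neq0}g_\omega(z+\omega\cdot h).
\]
If every $g_\omega$ is $1$-bounded, we call $\D(g)$ a \emph{dual function} and write $\D(g)\in\D_k(Z)$.
\end{defn}

\begin{theorem}[Primary decomposition with polynomial bounds]\label{thm:primary}
Let $Z=Z_1\times\dots\times Z_n$, where the $Z_i$ have pairwise coprime orders and $Z_1,\dots,Z_{n-1}$ are $m$-torsion. Let $0<\delta\leq1/2$, and let $f:Z\to\C$ be $1$-bounded with $\|f\|_{U^{k+1}}\geq\delta$. Then there are $u_i\in\D_k(Z_i)$ such that
\[
\Big|\E_{z\in Z}f(z)\prod_{i=1}^n u_i(z_i)\Big|\geq\delta^{C},\qquad C=\ell^{O_k(1)}.
\]
\end{theorem}

Nothing is assumed about the torsion of $Z_n$. The left side is always at most $\|f\|_{U^{k+1}}$, so these products are genuine obstructions to uniformity. The exponent $C$ cannot be smaller than $\frac14\log_2(m/2)$ (Proposition \ref{prop:examples}). Inverse theorems on the factors can now be combined with only a polynomial loss (Corollary \ref{cor:transfer}). In particular the relation between Gowers norms and cut norms in \cite[Corollary 1.8]{CGSS} holds with polynomial bounds. Our proof uses only basic additive combinatorics and linear algebra, so it answers \cite[Question 6.3]{CGSS}, which asks for an elementary proof of that relation.

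The source of Theorem \ref{thm:primary} is an inequality valid on every finite abelian group. Put $\Delta_hf(z)=f(z+h)\overline{f(z)}$. The \emph{box norm} along subgroups $H_1,\dots,H_s\leq Z$ (see for instance \cite{TZ2}) is defined by
\[
\|f\|_{H_1,\dots,H_s}^{2^s}:=\E_{z\in Z}\,\E_{h_1\in H_1}\cdots\E_{h_s\in H_s}\,\Delta_{h_1}\cdots\Delta_{h_s}f(z).
\]

\begin{theorem}\label{thm:box}
There is an absolute constant $C_0$ such that the following holds. If $A$ is an $m$-torsion subgroup of $Z$ and $f:Z\to\C$ is $1$-bounded, then
\[
\|f\|_{A,\,m^{k-1}Z}\ \geq\ \|f\|_{U^{k+1}}^{(C_0\ell)^{k-1}}.
\]
\end{theorem}

On a product $A\times B$, the norm $\|f\|_{\Box}:=\|f\|_{A,B}$ is the $4$-cycle norm, which is polynomially equivalent to the cut norm. We can say exactly when it controls the Gowers norms. Let $r_p(A)=\dim_{\F_p}A/pA$. Let $m(A,B)$ be the smaller of the exponents of $A$ and $B$, and let $q(A,B)=\prod_pp^{\min(r_p(A),r_p(B))}$.

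\begin{corollary}\label{cor:character}
For a family of pairs $(A,B)$ the following are equivalent. Here $f$ ranges over the $1$-bounded functions on $A\times B$, and all constants are uniform over the family.
\begin{enumerate}
\item For every $\delta>0$ there is $\varepsilon>0$ such that $\|f\|_{U^{k+1}}\geq\delta$ implies $\|f\|_\Box\geq\varepsilon$.
\item Both $m(A,B)$ and $q(A,B)$ are bounded.
\item There are $c,C>0$ such that $\|f\|_\Box\geq c\|f\|_{U^{k+1}}^C$.
\end{enumerate}
\end{corollary}

Our second main result extends Theorem \ref{thm:JST}, and hence the inverse theorems of \cite{CGSS} with phase polynomials, to ambient groups of unbounded torsion. No coprimality is assumed.

\begin{theorem}\label{thm:relative}
For all $k,m$ and $\delta>0$ there is $\varepsilon>0$ with the following property. Let $A$ be $m$-torsion, let $B$ be any finite abelian group, and let $f:A\times B\to\C$ be $1$-bounded with $\|f\|_{U^{k+1}}\geq\delta$. For $P:A\times B\to\T$ put
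\[
f_P(b):=\E_{a\in A}f(a,b)e(-P(a,b)).
\]
\begin{enumerate}
\item There is a polynomial $P$ of degree at most $k$ with $\|f_P\|_{U^{k+1}(B)}\geq\varepsilon$.
\item There is a polynomial $P$ of degree at most $k$ with $\E_b|f_P(b)|\geq\varepsilon_{k,m^{k-1}}(\delta^C)$, where $C=\ell^{O_k(1)}$.
\end{enumerate}
\end{theorem}

For $B=0$ this is Theorem \ref{thm:JST}, which is an input to the proof. Conversely $\|f_P\|_{U^{k+1}(B)}\leq\|f\|_{U^{k+1}}$ whenever $\deg P\leq k$, so part (1) is a complete reduction of the inverse problem from $A\times B$ to $B$. Part (2) has a weaker conclusion but loses only polynomially. The theorem also applies to an $m$-torsion subgroup $A\leq Z$ which is not a summand, by passing to the function $(a,z)\mapsto f(z+a)$ on $A\times Z$.

The primary decomposition stops at $p$-groups. To continue to prime fields, we show that Gowers norms behave well under polynomial changes of variable.

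\begin{theorem}\label{thm:pullback}
For all $k,d$ there is $C$ such that, for every polynomial map $\iota:Z'\to Z$ of degree at most $d$ and every $1$-bounded $f:Z\to\C$,
\[
\E_{z\in Z}\,\|f(z+\iota(\cdot))\|_{U^{kd+1}(Z')}\ \geq\ \|f\|_{U^{k+1}(Z)}^C.
\]
\end{theorem}

\begin{corollary}\label{cor:fields}
For all $k,m$ there are $d=d(m)$ and $C=C(k,m)$ with the following property. Let $Z$ be $m$-torsion, let $0<\delta\leq1/2$, and let $f:Z\to\C$ be $1$-bounded with $\|f\|_{U^{k+1}}\geq\delta$. Then there are a polynomial bijection $\pi=(\pi_p):Z\to\prod_{p\mid m}\F_p^{n_p}$ of degree at most $d$, and functions $u_p\in\D_{kd}(\F_p^{n_p})$, such that
\[
\Big|\E_{z\in Z}f(z)\prod_{p\mid m}u_p(\pi_p(z))\Big|\geq\delta^C.
\]
\end{corollary}

It follows that \cite[Theorem 1.12]{JST1} is an elementary consequence of the Tao--Ziegler theorem. Moreover, polynomial or quasipolynomial bounds over prime fields, for all orders, would pass to that theorem.

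These results do not bound $\varepsilon_{k,m}$ itself, and the polynomial inverse conjecture is not proved here. Section \ref{sec:final} lists what remains.

\section{Box norms along a torsion subgroup}

Let $\Pi_H$ denote averaging over the cosets of $H$. The box norm is symmetric in the subgroups, and
\[
\|f\|_{H_1,\dots,H_s}^{2^s}=\E_{h_1,\dots,h_{s-1}}\|\Pi_{H_s}\Delta_{h_1}\cdots\Delta_{h_{s-1}}f\|_2^2 .
\]
Hence shrinking a subgroup cannot decrease the norm. Also, for $s=2$, enlarging one subgroup by index $r$ divides the fourth power of the norm by at most $r$.

The logarithm in Theorem \ref{thm:box} comes from a form of Bukh's bound for sums of dilates \cite{Bukh}. We include the proof, since our groups have torsion. Write $j\cdot T=\{jt:t\in T\}$, and $jT$ for the iterated sumset of a set $T$.

\begin{lemma}\label{lem:dilates}
If $T$ is a nonempty subset of an abelian group with $|T-T|\leq L|T|$, then $|T+m\cdot T|\leq L^{3+7\log_2m}|T|$.
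\end{lemma}

\begin{proof}
Let $X=T-T$. The Pl\"unnecke--Ruzsa inequality \cite{TV} gives $|T+X|\leq L^3|T|$ and $|T+3X|\leq L^7|T|$. By Ruzsa's covering lemma, $3X\subset Y+X$ for some $Y$ with $|Y|\leq L^7$. If $j\cdot X\subset Y_j+X$, then both $(2j)\cdot X$ and $(2j+1)\cdot X$ lie in $2\cdot Y_j+3X\subset(2\cdot Y_j+Y)+X$. Following the binary expansion of $m$, we cover $m\cdot X$ by at most $L^{7\log_2m}$ translates of $X$. Since $m\cdot T$ lies in a translate of $m\cdot X$, the lemma follows.
\end{proof}

The next proposition removes one direction from a box norm.

\begin{proposition}\label{prop:step}
There is an absolute constant $C_0\geq1$ such that, for all subgroups $A,B\leq Z$ with $mA=0$ and all $1$-bounded $g:Z\to\C$, we have $\|g\|_{A,mB}\geq\|g\|_{A,B,Z}^{C_0\ell}$.
\end{proposition}

\begin{proof}
Put $\eta=\frac12\|g\|_{A,B,Z}^8$, which we may assume is positive. Let $c(a,b)=\E_z\Delta_a\Delta_bg(z)$. On the group $W=B\times\widehat A$ define
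\[
\mu(b,\xi):=\E_{a\in A}c(a,b)\overline{\xi(a)}=\E_{z\in Z}\big|\E_{x\in A}\Delta_bg(z+x)\overline{\xi(x)}\big|^2\geq0 .
\]
By Fourier inversion and Parseval's identity,
\begin{equation}\label{eq:mu}
\sum_\xi\mu(b,\xi)=c(0,b)\leq1,\qquad \E_{b\in B}\sum_\xi\mu(b,\xi)^2=\E_{a,b}|c(a,b)|^2=2\eta .
\end{equation}
Moreover $\|g\|_{A,mB}^4$ is the average of $\mu$ over the subgroup $V=mB\times\{0\}$.

The group $W$ acts unitarily on $L^2(Z\times A)$ by $(U_{b,\xi}\Phi)(z,a)=\overline{\xi(a)}\Phi(z+b,a)$. For $\Phi(z,a)=\Delta_ag(z)$ we have $\mu(w)=\langle U_w\Phi,\Phi\rangle$. Therefore
\begin{equation}\label{eq:posdef}
\mu=\sum_{\chi\in\widehat W}\nu_\chi\,\chi\qquad\text{with }\nu_\chi\geq0\text{ and }\sum_\chi\nu_\chi\leq1 .
\end{equation}
In particular the average of $\mu$ over $V$ is at least its average over any coset of $V$. It is thus enough to find a coset on which $\mu$ is large.

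Let $S=\{w:\mu(w)\geq\eta\}$. By \eqref{eq:mu}, $|S|\geq\eta|B|$, and $S$ has at most $1/\eta$ points above each $b\in B$. Let $r(w)$ be the number of representations $w=w_1+w_2-w_3-w_4$ with all $w_i\in S$, so that $r(w)\leq r(0)$. By \eqref{eq:posdef} and H\"older's inequality,
\[
(\eta|S|)^4\leq\Big(\sum_{w\in S}\mu(w)\Big)^4\leq\sum_\chi\nu_\chi\Big|\sum_{w\in S}\chi(w)\Big|^4=\sum_w\mu(w)r(w)\leq|B|\,r(0).
\]
Hence $r(0)\geq\eta^5|S|^3$. The Balog--Szemer\'edi--Gowers theorem \cite{Gow,TV} gives $T\subset S$ with $|T|\geq|S|/L$ and $|T-T|\leq L|T|$, where $L=\eta^{-O(1)}$.

The projection of $T$ to $B$ has density at least $\eta^2/L$, so its image under multiplication by $m$ has at least this density in $mB$. Since $m\widehat A=0$, we get $m\cdot T\subset V$ and $|m\cdot T|\geq\eta^2|V|/L$. If $T$ meets exactly $t$ cosets of $V$, then $|T+m\cdot T|\geq t\,|m\cdot T|$. By Lemma \ref{lem:dilates}, some coset of $V$ therefore contains at least
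\[
|T|/t\ \geq\ \eta^2L^{-4-7\log_2m}|V|
\]
points of $T$. As $\mu\geq\eta$ on $T$, we conclude that
\[
\|g\|_{A,mB}^4\geq\big(\tfrac12\|g\|_{A,B,Z}^8\big)^{C_1\ell}
\]
for an absolute constant $C_1$. To remove the factor $\frac12$, apply this to $g^{\otimes n}$ with the subgroups $A^n,B^n\leq Z^n$, take $n$-th roots, and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:box}]
Put $\kappa=C_0\ell\geq2$, and write $Z^{(j)}$ for a list of $j$ copies of $Z$. For any $B\leq Z$, Proposition \ref{prop:step} and Jensen's inequality give
\[
\|f\|_{A,mB,Z^{(j)}}^{2^{j+2}}=\E_{h\in Z^j}\|\Delta_{h_1}\cdots\Delta_{h_j}f\|_{A,mB}^4\geq\Big(\E_{h\in Z^j}\|\Delta_{h_1}\cdots\Delta_{h_j}f\|_{A,B,Z}^8\Big)^{\kappa/2}.
\]
That is, $\|f\|_{A,mB,Z^{(j)}}\geq\|f\|_{A,B,Z^{(j+1)}}^\kappa$. Start from $\|f\|_{A,Z,Z^{(k-1)}}\geq\|f\|_{U^{k+1}}$ and apply this $k-1$ times.
\end{proof}

We now give the examples which limit these results.

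\begin{proposition}\label{prop:examples}
For any $A,B$ there are functions $f_1,f_2$ of modulus $1$ on $A\times B$ with
\[
\|f_1\|_{U^{k+1}}\geq\tfrac12,\quad\|f_1\|_\Box^4\leq\frac2{m(A,B)},\qquad\quad\|f_2\|_{U^{k+1}}=1,\quad\|f_2\|_\Box^4=\frac1{q(A,B)}.
\]
\end{proposition}

\begin{proof}
Both norms are preserved under pullback by surjective homomorphisms on the two factors. For $f_2$, pass to the common quotient $\prod_p\F_p^{\min(r_p(A),r_p(B))}$ and take a nondegenerate bicharacter.

For $f_1$ we may assume that $A=\Z/m\Z$ and $B=\Z/M\Z$ with $m\leq M$. Put $\xi(y)=\lfloor my/M\rfloor\bmod m$ and $f_1(x,y)=e(x\xi(y)/m)$. Then $\|f_1\|_\Box^4$ is the probability that $\xi(y)=\xi(y')$, which is at most $\lceil M/m\rceil/M\leq2/m$.

In the formula for $\|f_1\|_{U^3}^8$, fix the $B$-components $y,h_1,h_2,h_3$. The average over the $A$-components is $0$ or $1$, and it is $1$ if $\xi(y+\omega\cdot h)$ is an affine function of $\omega\in\{0,1\}^3$. This is the case when the fractional parts of $my/M$ and of the three numbers $mh_i/M$ are all less than $1/4$, an event of probability at least $4^{-4}$. So $\|f_1\|_{U^{k+1}}\geq\|f_1\|_{U^3}\geq1/2$.
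\end{proof}

The correlation of $f$ with a product $u(a)v(b)$ of $1$-bounded functions is at most $\|f\|_\Box$. Taking $M$ coprime to $m$, we see that the exponents in Theorems \ref{thm:primary} and \ref{thm:box} must be at least $\frac14\log_2(m/2)$. For $k=2$, the exponent in Theorem \ref{thm:box} is therefore optimal up to a constant factor.

\begin{proof}[Proof of Corollary \ref{cor:character}]
Clearly (3) implies (1), and (1) implies (2) by Proposition \ref{prop:examples}. Assume (2), and suppose by symmetry that $A$ has exponent $m=m(A,B)$. Let $A_1$ be the sum of the Sylow subgroups of $A$ at the primes with $r_p(A)\geq r_p(B)$. Let $m_1$ be its exponent, and put $B_1=m_1^{k-1}B$. Estimating one prime at a time, we find
\[
[A:A_1]\,[B:B_1]\leq q(A,B)^{(k-1)\log_2m}.
\]
Since $B_1\leq m_1^{k-1}(A\times B)$, Theorem \ref{thm:box} gives $\|f\|_{A_1,B_1}\geq\|f\|_{U^{k+1}}^{(C_0\ell)^{k-1}}$. Enlarging $A_1$ to $A$ and $B_1$ to $B$ gives (3).
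\end{proof}

\section{The primary decomposition with polynomial bounds}

By the Gowers--Cauchy--Schwarz inequality,
\begin{equation}\label{eq:GCS}
|\E\,fu|\leq\|f\|_{U^{k+1}}\qquad\text{for all }f:Z\to\C\text{ and }u\in\D_k(Z).
\end{equation}
If $f$ is $1$-bounded, then $\E\,fu=\|f\|_{U^{k+1}}^{2^{k+1}}$ for some $u\in\D_k(Z)$. The class $\D_k(Z)$ is closed under translation, conjugation, and multiplication by scalars of modulus at most $1$. If $u\in\D_k(A\times B)$, then each slice $u(a,\cdot)$ lies in the convex hull $\conv\D_k(B)$, as one sees by fixing the $A$-components of $h$.

The next lemma is an instance of the technique called stashing by Manners \cite{Man}.

\begin{lemma}\label{lem:stash}
Let $\lambda\geq1$, and let $\cS$ be a set of $1$-bounded functions on $Z$. Suppose that for every $1$-bounded $g$ there is $s\in\cS$ with $|\E\,gs|\geq\|g\|_{U^{k+1}}^\lambda$. If $f$ is $1$-bounded and $|\E\,fu|\geq\delta$ for some $u\in\D_k(Z)$, then there are $s_\omega\in\cS$ with $|\E\,f\,\D(s)|\geq\delta^{(2\lambda)^{2^{k+1}}}$.
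\end{lemma}

\begin{proof}
Write $u=\D(g)$ and fix $\omega\neq0$. By the symmetry of cubes, $\E\,fu=\E\,g_\omega u'$ for some $u'\in\D_k(Z)$ which does not involve $g_\omega$. By \eqref{eq:GCS},
\[
\delta^2\leq\|u'\|_2^2=\E\,\overline{u'}u'\leq\|u'\|_{U^{k+1}}.
\]
So $g_\omega$ can be replaced by an element of $\cS$, with $\delta$ replaced by $\delta^{2\lambda}$. Do this for each $\omega\neq0$ in turn.
\end{proof}

Call $\D(g)$ a \emph{second dual function} if every $g_\omega$ lies in $\D_k(Z)$. Taking $\cS=\D_k(Z)$ and $\lambda=2^{k+1}$ in the lemma, we obtain:
\begin{equation}\label{eq:second}
\parbox{0.85\textwidth}{a $1$-bounded function that has correlation at least $\delta$ with a dual function has correlation at least $\delta^{O_k(1)}$ with a second dual function.}
\end{equation}

For the next two lemmas, let $A$ be $m$-torsion and let $B$ be arbitrary. Put $N=m^{k-1}B$ and $\bar B=B/N$, and write $\bar b=b+N$. Let $\cS(A,B)$ be the set of functions $v(b)w(a,\bar b)$ on $A\times B$ with $v$ and $w$ $1$-bounded. This set is closed under products and translations.

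\begin{lemma}\label{lem:rect}
The set $\cS(A,B)$ satisfies the hypothesis of Lemma \ref{lem:stash} with $\lambda=4(C_0\ell)^{k-1}$.
\end{lemma}

\begin{proof}
We have $m^{k-1}(A\times B)=\{0\}\times N$. By Theorem \ref{thm:box},
\[
\|g\|_{U^{k+1}}^\lambda\leq\|g\|_{A,N}^4=\E_{y\in\bar B}\,\E_{a,a'\in A}\,\E_{b,b'\in y}\;g(a,b)\,\overline{g(a',b)}\;\overline{g(a,b')}\,g(a',b').
\]
Fix $a'$, and then one $b'$ in each coset $y$, without decreasing the real part of this average.
\end{proof}

For $u:A\times B\to\C$ and $y\in\bar B$, let $M_y:L^2(y)\to L^2(A)$ be the operator
\[
(M_y\phi)(a)=\E_{b\in y}u(a,b)\phi(b).
\]
All $L^2$-spaces carry the uniform probability measure. If $u$ is $1$-bounded, the squares of the singular values of $M_y$ sum to at most $1$.

\begin{lemma}\label{lem:decay}
For $0<\theta\leq1/2$ there is $\rho\geq\theta^{\ell^{O_k(1)}}$, depending only on $\theta,k,m$, with the following property. If $u$ is a second dual function on $A\times B$, then for every $y\in\bar B$ the singular values $\sigma$ of $M_y$ satisfy $\sum_{\sigma<\rho}\sigma^2\leq\theta$.
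\end{lemma}

\begin{proof}
Write $\cS=\cS(A,B)$, and let $\lambda$ be as in Lemma \ref{lem:rect}. We claim that every $g\in\D_k(A\times B)$ lies within $L^1$-distance $\eta$ of $\eta^{-\lambda}\conv\cS$, for every $0<\eta<1$. If not, the Hahn--Banach theorem gives $H$ with $\|H\|_\infty=1$ and
\[
|\E\,Hg|>\eta+\eta^{-\lambda}\max_{s\in\cS}|\E\,Hs|.
\]
Then $\|H\|_{U^{k+1}}>\eta$ by \eqref{eq:GCS}, so the right side exceeds $1$ by Lemma \ref{lem:rect}. This is impossible.

Write $u=\D(g_1,\dots,g_J)$, where $J=2^{k+1}-1$ and the $g_j$ are dual functions. Put $\eta_1=\theta/(2J)$ and $\eta_{j+1}=\eta_1(\eta_1\cdots\eta_j)^\lambda$. For $j=1,\dots,J$ in turn, replace $g_j$ by an element of $\eta_j^{-\lambda}\conv\cS$ at $L^1$-distance at most $\eta_j$ from it. For fixed $z$ and $\omega\neq0$ the point $z+\omega\cdot h$ is uniformly distributed. So the $j$-th replacement changes each value of the function by at most $\eta_j(\eta_1\cdots\eta_{j-1})^{-\lambda}=\eta_1$. Since $\cS$ is closed under products and translations, we arrive at
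\[
u=u'+u'',\qquad\|u''\|_\infty\leq\theta/2,\qquad u'\in R\conv\cS,\qquad R=(\eta_1\cdots\eta_J)^{-\lambda}\leq\theta^{-\ell^{O_k(1)}}.
\]

Let $M_y=M'+M''$ be the corresponding splitting. On $A\times y$, an element of $\cS$ defines an operator of rank at most one and norm at most $1$. So $M'$ has trace norm at most $R$, while $M''$ has Hilbert--Schmidt norm at most $\theta/2$. Put $\rho=\theta/(2R)$, and let $T$ be the part of the singular value decomposition of $M_y$ with $\sigma<\rho$. Then
\[
\sum_{\sigma<\rho}\sigma^2=\langle T,M_y\rangle_{\mathrm{HS}}\leq\|T\|_{\mathrm{op}}R+\|T\|_{\mathrm{HS}}\,\theta/2\leq\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primary}]
We may assume that $n\geq2$ and that $Z_1,\dots,Z_{n-1}$ are nontrivial, so $n\leq\ell$. By \eqref{eq:second} there is a second dual function $u$ with $|\E\,fu|\geq\delta_1:=\delta^{O_k(1)}$. Put $\theta=(\delta_1/2n)^2$.

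For $i<n$ apply Lemma \ref{lem:decay} with $A=Z_i$ and $B=\prod_{j\neq i}Z_j$, using the exponent of $Z_i$ in place of $m$. By coprimality $\bar B$ is trivial, so there is a single operator. We may use one threshold $\rho\geq\theta^{\ell^{O_k(1)}}$ for all $i$. Let $\phi_{i,1},\phi_{i,2},\ldots\in L^2(Z_i)$ be orthonormal left singular vectors for the singular values that are at least $\rho$. There are at most $\rho^{-2}$ of them. Each has the form
\[
\phi_{i,j}=\sigma^{-1}\,\E_{b\in B}\,u(\cdot,b)\psi(b)\qquad\text{with }\sigma\geq\rho\text{ and }\|\psi\|_1\leq\|\psi\|_2=1,
\]
and so belongs to $\rho^{-1}\conv\D_k(Z_i)$.

Let $Q_i$ be the orthogonal projection onto the span of the $\phi_{i,j}$, acting in the variable $z_i$. Then $\|u-Q_iu\|_2\leq\theta^{1/2}$. Hence $\tilde u:=Q_1\cdots Q_{n-1}u$ satisfies $\|u-\tilde u\|_2\leq\delta_1/2$, and $|\E\,f\tilde u|\geq\delta_1/2$. Now $\tilde u$ is a sum of at most $\rho^{-2n}$ terms $\phi(z_1,\dots,z_{n-1})\,\phi'(z_n)$, where
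\[
\phi=\phi_{1,j_1}\otimes\dots\otimes\phi_{n-1,j_{n-1}},\qquad\phi'(z_n)=\E_{z_1,\dots,z_{n-1}}u(z)\overline{\phi(z_1,\dots,z_{n-1})}.
\]
Since $\|\phi\|_1\leq1$, we have $\phi'\in\conv\D_k(Z_n)$. By the pigeonhole principle, $f$ has correlation at least $\frac12\delta_1\rho^{3n}$ with a product of dual functions. As $n\leq\ell$ and $\delta\leq1/2$, this is at least $\delta^{\ell^{O_k(1)}}$.
\end{proof}

\subsection{A consequence of the primary decomposition}

\begin{corollary}\label{cor:transfer}
In the setting of Theorem \ref{thm:primary}, let $\mathcal F_i$ be a set of $1$-bounded functions on $Z_i$, for each $i$. Suppose that, for every $t>0$, every $1$-bounded $g$ on $Z_i$ with $\|g\|_{U^{k+1}}\geq t$ has correlation at least $\varepsilon_i(t)$ with a member of $\mathcal F_i$. Then there are $F_i\in\mathcal F_i$ such that $f$ has correlation at least $\varepsilon_n\circ\dots\circ\varepsilon_1(\delta^C)$ with $F_1\otimes\dots\otimes F_n$.
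\end{corollary}

\begin{proof}
Start from the conclusion of Theorem \ref{thm:primary}. Averaging $f\prod_{i>1}u_i$ over $z_2,\dots,z_n$ gives a $1$-bounded function on $Z_1$, whose $U^{k+1}$-norm is at least $\delta^C$ by \eqref{eq:GCS}. So $u_1$ can be replaced by a member of $\mathcal F_1$ or its conjugate, according to the convention for correlation. Treat $u_2,\dots,u_n$ in the same way.
\end{proof}

Thus polynomial bounds on the factors give polynomial bounds on $Z$, and likewise for quasipolynomial bounds. This applies in particular to the results of \cite{GP,Mil} quoted above.

\section{An inverse theorem relative to a torsion factor}

We keep the notation $N$, $\bar B$, $M_y$ from the previous section. The group $A^2\times\bar B$ is $m^{k-1}$-torsion, and it is to this group that we shall apply Theorem \ref{thm:JST}. We need a version of an observation of Green and Tao \cite[\S6]{GT} on products of dual functions.

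\begin{lemma}\label{lem:products}
Let $\tau_1,\dots,\tau_r:W\to Z$ be homomorphisms and let $u_1,\dots,u_r\in\D_k(Z)$. Then $\prod_iu_i\circ\tau_i\in\conv\D_k(W)$.
\end{lemma}

\begin{proof}
Write $u_i=\D(g_i)$. In the average defining $u_i(\tau_iw)$, replace the variable $h^{(i)}\in Z^{k+1}$ by $h^{(i)}+\tau_i(h)$, and average also over $h\in W^{k+1}$. For fixed $h^{(1)},\dots,h^{(r)}$ we obtain the dual function on $W$ of the functions $w\mapsto\prod_ig_{i,\omega}(\tau_iw+\omega\cdot h^{(i)})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relative}]
(1) By \eqref{eq:second} there is a second dual function $u$ with $|\E\,fu|\geq\delta_1:=\delta^{O_k(1)}$. Let $\rho$ be given by Lemma \ref{lem:decay} for $\theta=\delta_1^2/8$, and choose $t=t(\delta,k,m)$ with $(1-\rho^2)^{2t}\leq\theta$. Let $u_t$ be the function whose operators are $(I-M_yM_y^*)^tM_y$. Then
\[
\|u_t\|_2^2=\E_y\sum_\sigma\sigma^2(1-\sigma^2)^{2t}\leq2\theta=\delta_1^2/4,
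\]
so $|\E\,f(u-u_t)|\geq\delta_1/2$. By the binomial theorem there is $1\leq j\leq t$ such that $f$ has correlation at least $\delta_2:=2^{-t-1}\delta_1$ with the function whose operators are $(M_yM_y^*)^jM_y$. This function is $\E_{a'}w(a,a',\bar b)u(a',b)$, where
\[
w(a_0,a_j,y)=\E_{a_1,\dots,a_{j-1}\in A}\;\E_{b_1,\dots,b_j\in y}\prod_{i=1}^ju(a_{i-1},b_i)\overline{u(a_i,b_i)} .
\]
Define $H(a,a',y)=\E_{b\in y}f(a,b)u(a',b)$ on $A^2\times\bar B$. Then $|\E\,Hw|\geq\delta_2$.

Let $W$ be the group of tuples $(a_0,\dots,a_j,b_1,\dots,b_j)$ with $\bar b_1=\dots=\bar b_j$. It maps onto $A^2\times\bar B$ by sending such a tuple to $(a_0,a_j,\bar b_1)$. The product in the definition of $w$ lies in $\conv\D_k(W)$ by Lemma \ref{lem:products}. Gowers norms are preserved under pullback by surjective homomorphisms, so \eqref{eq:GCS} on $W$ gives $\|H\|_{U^{k+1}}\geq\delta_2$.

By Theorem \ref{thm:JST} there is a polynomial $Q$ of degree at most $k$ on $A^2\times\bar B$ with $|\E\,He(-Q)|\geq\varepsilon:=\varepsilon_{k,m^{k-1}}(\delta_2)$. For a suitable $a'$, the polynomial $P(a,b)=Q(a,a',\bar b)$ then satisfies
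\[
|\E_bf_P(b)u(a',b)|\geq\varepsilon .
\]
Since $u(a',\cdot)\in\conv\D_k(B)$, we get $\|f_P\|_{U^{k+1}(B)}\geq\varepsilon$ from \eqref{eq:GCS}.

(2) By Lemmas \ref{lem:stash} and \ref{lem:rect}, $f$ has correlation at least $\delta_3:=\delta^{\ell^{O_k(1)}}$ with some $\D(s)$, where $s_\omega(a,b)=v_\omega(b)w_\omega(a,\bar b)$. For $b\in B$ and $h\in B^{k+1}$ put
\[
I(b,h)=\E_{a\in A}\,\E_{h'\in A^{k+1}}f(a,b)\prod_{\omega\neq0}w_\omega(a+\omega\cdot h',\,b+\omega\cdot h+N).
\]
The $v_\omega$ are $1$-bounded and do not depend on $a$ or $h'$, so $\E|I|^2\geq\delta_3^2$. Expanding the square gives $\E|I|^2=\E\,H\,\D(\tilde w)$ on $A^2\times\bar B$, where now
\[
H(a,a',y)=\E_{b\in y}f(a,b)\overline{f(a',b)},\qquad\tilde w_\omega(a,a',y)=w_\omega(a,y)\overline{w_\omega(a',y)}.
\]
Hence $\|H\|_{U^{k+1}}\geq\delta_3^2$. Applying Theorem \ref{thm:JST} and fixing $a'$ as before, we obtain $P$ with $|\E_bf_P(b)\overline{f(a',b)}|\geq\varepsilon_{k,m^{k-1}}(\delta_3^2)$. This proves (2).
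\end{proof}

The converse stated in the introduction is immediate. The function $(a,b)\mapsto f_P(b)$ is an average of translates of $fe(-P)$, and $\|fe(-P)\|_{U^{k+1}}=\|f\|_{U^{k+1}}$.

\section{Reduction to prime fields}

A polynomial of degree $k$, evaluated at a sum $y_1+\dots+y_t$, is a sum of terms that each involve at most $k$ of the variables. Dual functions have an approximate form of this property, with polynomial bounds. Say that a function on $Z^t$ is \emph{$k$-local} if it is a product of $1$-bounded functions, each depending on at most $k$ coordinates.

\begin{proposition}\label{prop:local}
For all $k,t$ there is $C$ with the following property. Let $u\in\D_k(Z)$, and let $H:Z^t\to\C$ be $1$-bounded with $|\E_yH(y)u(y_1+\dots+y_t)|\geq\delta$. Then $|\E\,H\beta|\geq\delta^C$ for some $k$-local $\beta$.
\end{proposition}

\begin{proof}
We use induction on $t$, the case $t\leq k$ being trivial. Let $t>k$. Apply \eqref{eq:second} to the function $z\mapsto\E(H\mid y_1+\dots+y_t=z)$. This allows us to assume that $u=\D(g)$ with every $g_\omega\in\D_k(Z)$, at the cost of replacing $\delta$ by $\delta^{O_k(1)}$.

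In the average defining $u(y_1+\dots+y_t)$, substitute $h_i=r_i-y_i$ for $i\leq k+1$, and fix $r\in Z^{k+1}$ by the pigeonhole principle. Then $H$ has correlation at least $\delta^{O_k(1)}$ with
\[
\prod_{\omega\neq0}u_\omega\Big(\sum_{i\in I_\omega}y_i\Big),
\]
where $u_\omega\in\D_k(Z)$ is a translate of $g_\omega$, and $I_\omega=\{1,\dots,t\}\setminus\{i\leq k+1:\omega_i=1\}$ has fewer than $t$ elements.

We replace these factors by $k$-local functions one at a time. To treat the factor indexed by $\omega$, multiply $H$ by all the other current factors, average over the variables outside $I_\omega$, and apply the induction hypothesis to the resulting $1$-bounded function on $Z^{I_\omega}$. A product of $k$-local functions is $k$-local, so this completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pullback}]
Put $D=kd+1$. As $\iota$ has degree at most $d$,
\[
\iota(x_1+\dots+x_D)=\sum_S\iota_S(x),\qquad\iota_S(x):=\Big(\prod_{i\in S}\partial_{x_i}\Big)\iota(0),
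\]
where $S$ ranges over the subsets of $\{1,\dots,D\}$ of size at most $d$. Introduce a variable $y_S\in Z$ for each such $S$. The function $f$ has correlation $\|f\|_{U^{k+1}}^{2^{k+1}}$ with a dual function. So Proposition \ref{prop:local}, with $H(y)=f(\sum_Sy_S)$, gives a $k$-local $\beta$ with
\[
\Big|\E_yf\Big(\sum_Sy_S\Big)\beta(y)\Big|\geq\|f\|_{U^{k+1}}^{C},\qquad C=C(k,d).
\]
Substitute $y_S=r_S+\iota_S(x)$, with the $r_S\in Z$ and $x_i\in Z'$ independent and uniform. This does not change the distribution of $y$. For fixed $r$, each factor of $\beta$ depends on at most $kd<D$ of the $x_i$. By the Cauchy--Schwarz inequality for box norms, the average over $x$ therefore has modulus at most $\|f(z+\iota(\cdot))\|_{U^D(Z')}$, where $z=\sum_Sr_S$. Since $z$ is uniform on $Z$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fields}]
Every map between finite abelian $p$-groups is polynomial, because the augmentation ideal of $(\Z/p^e\Z)[\Gamma]$ is nilpotent for every finite $p$-group $\Gamma$. For each prime power $p^e\mid m$, fix a bijection $\F_p^e\to\Z/p^e\Z$. Let $d=d(m)$ bound the degrees of these finitely many maps and of their inverses. Decompose $Z$ into cyclic groups of prime power order and apply these maps coordinatewise. This gives a bijection $\iota:\prod_{p\mid m}\F_p^{n_p}\to Z$ such that $\iota$ and $\iota^{-1}$ have degree at most $d$.

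By Theorem \ref{thm:pullback} there is $z_0$ such that $f(z_0+\iota(\cdot))$ has $U^{kd+1}$-norm at least $\delta^{O_{k,m}(1)}$. Apply Theorem \ref{thm:primary} to this function, with $kd$ in place of $k$, and take $\pi(z)=\iota^{-1}(z-z_0)$.
\end{proof}

As in Corollary \ref{cor:transfer}, the inverse theorem for $U^{kd+1}(\F_p^{n_p})$ from \cite{TZ} lets us replace each $u_p$ by a phase polynomial of degree at most $kd$. Degrees are submultiplicative under composition, so $f$ correlates with a phase polynomial on $Z$ of degree at most $kd^2$. This recovers \cite[Theorem 1.12]{JST1}. The resulting bound is a composition of a power of $\delta$ with the bounds over $\F_p$ for the primes $p\mid m$.

\section{Final remarks and open questions}\label{sec:final}

Theorem \ref{thm:box} loses a factor $\log m$ in the exponent at each of $k-1$ steps, while Proposition \ref{prop:examples} shows only that one such factor is needed.

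\begin{question}
Do Theorems \ref{thm:primary} and \ref{thm:box} hold with exponent $O_k(\ell)$?
\end{question}

In Theorem \ref{thm:relative}(1), the binomial expansion causes an exponential loss, which is absent from part (2).

\begin{question}
Can one take $\varepsilon=\varepsilon_{k,m^{k-1}}(\delta^{C})$ in Theorem \ref{thm:relative}(1), with $C=C(k,m)$?
\end{question}

Finally, the main quantitative problem is whether $\varepsilon_{k,m}(\delta)$ can be taken to be a power of $\delta$. Theorem \ref{thm:primary} reduces this to $p$-groups with no change of degree. Corollary \ref{cor:fields} reduces it to prime fields, but increases the degree.

\begin{question}
Do polynomial bounds on $\F_p^n$, for all orders, imply polynomial bounds in Theorem \ref{thm:JST} with the optimal degree $k$?
\end{question}

\end{document}
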